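\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\IH}{I\!H}
\newcommand{\Fill}{\operatorname{Fill}}

\title{Linear systems and quadratic null-bordisms of Witt spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that in every dimension, a null-bordant Witt space triangulated with $N$ top-dimensional simplices bounds a Witt space with $O(N^2)$ simplices, with no restriction on the local geometry. In even dimensions at least four, the least size of a null-bordism agrees, up to a constant factor, with the least size of a linear system defining a Lagrangian of the intersection form.
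\end{abstract}

\maketitle

\section{Introduction}\label{section1}

In \cite{Gr1,Gr2} Gromov asked how large a null-cobordism of a given manifold has to be. He conjectured that, under a bound on the local geometry, its volume can be taken to be linear in the volume $V$ of the manifold. Chambers, Dotterrer, Manin and Weinberger \cite{CDMW} proved the bound $O(V^{1+\epsilon})$ for smooth manifolds. Manin and Weinberger \cite{MW} obtained the same bound for PL manifolds, and for pseudomanifolds with any prescribed class of singularities. Here, a triangulation has \emph{bounded geometry} if the number of simplices at each vertex is bounded, and the constants in \cite{MW} depend on that bound. For arbitrary triangulations of $3$--manifolds there is the quadratic bound of Costantino and Thurston \cite{CT}, improved to an almost linear one in \cite{MW}. In higher dimensions the problem for arbitrary triangulations was left open (see \cite[Section~1.1]{MW} and also Lim \cite{Lim}).

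An important class of singular spaces is that of Witt spaces, for which rational intersection homology satisfies Poincar\'e duality and the signature is a bordism invariant. Siegel \cite{Si} showed that their bordism group is the Witt group $W(\Q)$ in positive dimensions divisible by four, and is zero in the other positive dimensions. The group $W(\Q)$ is not finitely generated, and a bound on the geometry gives access to only a finitely generated part of it. For this reason, the problem of finding null-bordisms of Witt spaces without bounded geometry is singled out in \cite[Section~2.3]{MW} as being of a different nature. Siegel's proof gives no estimate, and we know of no earlier explicit bound.

In this paper, we solve this problem with a polynomial bound whose degree does not depend on the dimension. More precisely, we show that a closed oriented Witt space with $N$ top-dimensional simplices, if it bounds at all, bounds a Witt space with at most $C_nN^2$ simplices, where $n$ is the dimension (Theorem~\ref{thm:main}). For even $n\ge4$ we also determine the least size of a null-bordism of each individual space, up to a constant factor, in terms of linear algebra (Theorem~\ref{thm:exact}).

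We do not prove that the exponent $2$ is optimal, so Gromov's linear bound remains undecided for Witt spaces. We do show that in even dimensions $n\ge4$ it is equivalent to a statement about sparse integer matrices which involves only the residue of $n$ modulo four (Theorem~\ref{thm:function}). Our null-bordisms are singular even when the given space is a manifold, so we obtain no upper bound for fillings by manifolds.

The proof runs as follows. Siegel kills one isotropic class at a time, by collapsing a neighborhood of a cycle representing it. We collapse a neighborhood of a single subcomplex which carries a whole Lagrangian, and this costs only a linear number of simplices. The cycles in the Lagrangian may have exponentially large coefficients, so they cannot be drawn sheet by sheet. Instead we build a subcomplex whose cycle condition is a prescribed system of linear equations. It then remains to find a Lagrangian defined by a short system. For this we write the intersection form as a sum of bounded contributions of the top-dimensional simplices, and apply the geometry of numbers.

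The sections are arranged in the following way. Section~\ref{section2} fixes the definitions and recalls the facts on intersection homology that we use. In Section~\ref{section3} we give the local formula for the intersection form and state the main theorems. In Section~\ref{section4} we construct null-bordisms from splittings along hypersurfaces. In Section~\ref{section5} we pass from linear systems to subcomplexes and back, which proves Theorem~\ref{thm:exact}. In Section~\ref{section6} we find Lagrangians of small height and prove Theorem~\ref{thm:main}. Section~\ref{section7} interprets the results in terms of matrices alone.

All simplicial complexes are finite, and homology has rational coefficients. We write $|X|$ for the number of top-dimensional simplices (\emph{facets}) of $X$, and $X'$ for the barycentric subdivision. The letter $C$ stands for positive constants depending only on the dimension.

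\section{Preliminaries}\label{section2}

We start with the spaces under consideration. General references are \cite{GM,Si,Fr}.

\begin{dfn}
A simplicial complex $X$ is a \emph{closed oriented $n$--pseudomanifold} if every simplex is a face of an $n$--simplex, every $(n-1)$--simplex is a face of exactly two $n$--simplices, and the $n$--simplices are coherently oriented. The boundary of a pseudomanifold with boundary is required to be a closed pseudomanifold with a PL collar.

Let $X\supset X_{n-2}\supset X_{n-3}\supset\cdots$ be a PL stratification, for example the one by skeleta, and set $m(c)=\lfloor c/2\rfloor-1$. A subpolyhedron $K$ of dimension at most $i$ is \emph{$i$--allowable} if
\[
\dim(K\cap X_{n-c})\le i-c+m(c)\qquad\text{for all }c\ge2 .
\]
The PL $i$--chains with $i$--allowable support and $(i-1)$--allowable boundary form a complex. Its homology is denoted by $\IH_*(X)$. We call $X$ a \emph{Witt space} if $\IH_j(L)=0$ for the link $L$ of every stratum of codimension $2j+1\ge3$.
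\end{dfn}

The groups $\IH_*(X)$ do not depend on the stratification and satisfy the Mayer--Vietoris property. The Witt condition depends only on the local PL type of $X$. We will also use the following standard facts.
\begin{itemize}
\item[(I1)] An open conical neighborhood of a point in a stratum of codimension $c\ge2$ has $\IH_q=0$ for $q\ge c-1-m(c)$. If $Y$ is closed of dimension $c-1$, then the inclusion of $Y$ into its cone is an isomorphism on $\IH_q$ for $q<c-1-m(c)$.
\item[(I2)] If $X$ is a closed oriented Witt space of dimension $2k$, then the intersection form on $\IH_k(X)$ is nondegenerate and $(-1)^k$--symmetric. For two allowable cycles meeting only at finitely many transverse points of the regular stratum, it is the algebraic number of these points.
\item[(I3)] If moreover $X$ bounds an oriented Witt space $W$, then the kernel of $\IH_k(X)\to\IH_k(W)$ equals its own orthogonal complement.
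\item[(I4)] If the skeleta of the stratification are full subcomplexes of a triangulation, then the simplicial chains of that triangulation already compute $\IH_*$ (see \cite[Theorem~3.3.20]{Fr}).
\end{itemize}
All Witt spaces and bordisms below are oriented. For a triangulated closed Witt space $X$, let $\Fill(X)$ be the least value of $|W|$ among triangulated Witt spaces $W$ whose boundary is the simplicial complex $X$. It is infinite if there is no such $W$.

\begin{dfn}
Let $Z$ be a finite-dimensional rational vector space with a symmetric or skew-symmetric form, possibly degenerate. A subspace $A$ is a \emph{Lagrangian} if $A=A^\perp$. The form is \emph{metabolic} if it has a Lagrangian.
\end{dfn}

The Lagrangians of $Z$ are the preimages of those of its nondegenerate quotient. If one exists, then every isotropic subspace of the same dimension is a Lagrangian as well.

\begin{dfn}
A \emph{system} is a finite set of homogeneous linear equations with integer coefficients. Its \emph{size} is the number of variables plus the sum of the absolute values of all coefficients. It \emph{defines} a subspace $A\subset\Q^E$ if its variables consist of $x_e$, $e\in E$, and of some \emph{auxiliary} variables, and $A$ is the projection of its solution space to $\Q^E$. We denote by $s(A)$ the least size of a system defining $A$.
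\end{dfn}

The next lemma allows us to subdivide freely.

\begin{lem}\label{lem:collar}
Let $X_1$ be a triangulation of a pseudomanifold $X$ in which every simplex of $X$ is a subcomplex. Then $X\times[0,1]$ has a triangulation with at most $C|X_1|$ facets which restricts to $X$ and $X_1$ at the two ends. In particular, $\Fill(X)\le\Fill(X_1)+C|X_1|$.
\end{lem}

\begin{proof}
For the simplices $\sigma$ of $X$, in order of increasing dimension, triangulate $\sigma\times[0,1]$ as the cone over its boundary. If $\sigma$ is a facet, then a facet of $\sigma\times[0,1]$ is determined by a flag of faces of $\sigma$ and a simplex in one of the two ends. Their number is at most $C$ times the number of facets of $X_1$ in $\sigma$.
\end{proof}

We insert such collars whenever we glue along boundaries, so that the results are simplicial complexes.

\section{Intersection forms of triangulated Witt spaces}\label{section3}

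Let $X$ be a triangulated closed Witt space of dimension $n=2k\ge4$, stratified by its skeleta. Let $Q=Q(X)$ be the full subcomplex of $X'$ spanned by the barycenters of the simplices of codimension
\[
0,\ 1,\ 2,\ 4,\ 6,\ \dots,\ 2k-2 .
\]
This is the $k$--dimensional \emph{basic set} of Goresky and MacPherson for the perversity $m$. Counting the above codimensions that are at least $c$, we see that $Q$ is $k$--allowable and meets the $(n-1)$--skeleton of $X$ in dimension $k-1$.

Let $E=E(X)$ be the set of $k$--simplices of $Q$, each with a chosen orientation. Every element of $E$ lies in exactly one facet of $X$, and $|X|\le|E|\le C|X|$. Let $Z(X)\subset\Q^E$ be the space of $k$--cycles of $Q$. By \cite[Sections~3.2--3.4]{GM}, the natural map
\[
Z(X)\to\IH_k(X),\qquad x\mapsto[x],
\]
is surjective. We equip $Z(X)$ with the pullback of the intersection form.

Although the links in $X$ may be very complicated, this form is a sum of bounded local terms.

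\begin{lem}\label{lem:matrix}
There is an $E\times E$ matrix $F$ with entries in $\{0,1,-1\}$ such that $[x]\cdot[x']=x^{\mathsf T}Fx'$ for all $x,x'\in Z(X)$, and $F_{ee'}=0$ unless $e$ and $e'$ lie in the same facet of $X$.
\end{lem}

\begin{proof}
Choose a point $b(\sigma)$ in the interior of each simplex $\sigma$ of $X$. Let $h\colon X\to X$ be the PL homeomorphism which is linear on the simplices of $X'$ and takes the barycenter of $\sigma$ to $b(\sigma)$. It is isotopic to the identity through maps preserving every simplex of $X$. Hence $h(x')$ is allowable and represents $[x']$.

An open simplex of $h(Q)$ in the interior of $\sigma$ is either the point $b(\sigma)$ or an open cone with apex $b(\sigma)$. Choosing the points in order of increasing dimension, we may therefore assume by Sard's theorem that it is transverse, within $\sigma$, to every open simplex of $Q$ in the interior of $\sigma$.

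Suppose that $\sigma$ has codimension $c$. If $c=1$, then the dimensions of these two simplices add up to at most $2k-2$. If $c\ge2$, then they add up to at most $2(k-c+m(c))\le 2k-c-2$. In both cases the sum is less than $\dim\sigma$, so the simplices are disjoint. Thus $Q$ and $h(Q)$ meet only inside the open facets, at transverse intersections of open $k$--simplices. Two such simplices $e$ and $h(e')$ meet at most once. Let $F_{ee'}$ be the sign of their intersection, or zero if they are disjoint. The formula follows from (I2).
\end{proof}

\begin{dfn}
We set
\[
\lambda(X)=\min\{s(A): A\text{ is a Lagrangian of }Z(X)\},
\]
where $A$ is regarded as a subspace of $\Q^E$. If there is no Lagrangian, then $\lambda(X)=\infty$.
\end{dfn}

We can now state our results.

\begin{thm}\label{thm:main}
For every $n$ there is a constant $C_n$ such that every triangulated closed oriented Witt space $X$ of dimension $n$ which bounds a Witt space satisfies
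\[
\Fill(X)\le C_n|X|^2 .
\]
\end{thm}

\begin{thm}\label{thm:exact}
For every triangulated closed oriented Witt space $X$ of even dimension $n\ge4$, we have
\[
C^{-1}\lambda(X)\le\Fill(X)\le C\lambda(X).
\]
\end{thm}

Theorem~\ref{thm:exact} will be proved in Section~\ref{section5} and Theorem~\ref{thm:main} in Section~\ref{section6}. For manifolds, the construction gives the following.

\begin{cor}\label{cor:manifold}
Let $M$ be a closed oriented PL manifold of positive dimension with signature zero, with an arbitrary PL triangulation. Then $M$ bounds a Witt space with at most $C|M|^2$ facets which is a PL manifold outside a single edge.
\end{cor}

Here the signature is understood to be zero if the dimension is not divisible by four.

\section{Splittings along hypersurfaces}\label{section4}

In this section $X$ is a triangulated closed Witt space of dimension $2k\ge2$. The constructions are a version of Siegel's elementary surgery \cite{Si}, with a general subcomplex in place of a single irreducible cycle.

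By a \emph{splitting} of $X$ we mean a decomposition $X=U\cup V$ into subcomplexes which meet along their common boundary $Y$, where $Y$ is PL bicollared in $X$. We denote by $\widehat U$ the union of $U$ and the cone on $Y$. It is a closed Witt space, since the cone point has even codimension.

\begin{lem}\label{lem:cap}
The map $\IH_k(U)\to\IH_k(\widehat U)$ is surjective. Two classes of $\IH_k(U)$ have the same intersection number in $\widehat U$ as in $X$.
\end{lem}

\begin{proof}
We have $2k-1-m(2k)=k$. By (I1), the cone on $Y$ has $\IH_k=0$, and its $\IH_{k-1}$ is that of $Y$. The Mayer--Vietoris sequence gives the first assertion. The second holds because the intersection number is computed in the interior of $U$.
\end{proof}

\begin{prop}\label{prop:split}
Suppose that $X$ has a splitting for which the images of $\IH_k(U)$ and of $\IH_k(V)$ in $\IH_k(X)$ are both isotropic. Then $\Fill(X)\le C|X|$.
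\end{prop}

\begin{proof}
By Lemma~\ref{lem:cap}, the forms of $\widehat U$ and $\widehat V$ vanish. They are nondegenerate by (I2), so
\[
\IH_k(\widehat U)=\IH_k(\widehat V)=0 .
\]
Take a new edge $ab$, identify $X$ with $X\times\{1\}$, and set
\[
W=(X\times[0,1])\cup(a*U)\cup(b*V)\cup(ab*Y),
\]
where $*$ denotes the join and terms with an empty factor are omitted. This is an oriented pseudomanifold with boundary $X\times\{0\}$ and with at most $C|X|$ facets.

Since $Y$ is bicollared, every point off the edge $ab$ has a neighborhood PL homeomorphic to an open subset of $X\times[0,1]$. The open edge $ab$ has even codimension $2k$, so it imposes no condition. The links of $a$ and $b$ are $\widehat U$ and $\widehat V$. Hence $W$ is a Witt space.
\end{proof}

Let $K$ be a subcomplex of $X$, and let $f\colon X'\to[0,1]$ be the simplicial map with $f^{-1}(0)=K'$. Set
\[
U(K)=f^{-1}([0,1/2]),\qquad V(K)=f^{-1}([1/2,1]).
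\]
Since $f^{-1}((0,1))$ is PL homeomorphic to $f^{-1}(1/2)\times(0,1)$, this is a splitting of a subdivision of $X$ with at most $C|X|$ facets. We write $Z_k(K)$ for the space of $k$--cycles of $K$.

\begin{lem}\label{lem:carrier}
Suppose that $K$ is $k$--allowable for a stratification of $X$ by subcomplexes. Then the natural map $Z_k(K)\to\IH_k(U(K))$ is an isomorphism.
\end{lem}

\begin{proof}
The map is injective, since its composite with the map to $H_k(U(K))\cong H_k(K)$ is the identity. It remains to compare dimensions.

We may replace $U(K)$ by $f^{-1}([0,1))$, which is covered by the open stars in $X'$ of the vertices of $K'$. Since $K'$ is full, the nonempty intersections are the open stars $\operatorname{st}\sigma$ of the simplices $\sigma$ of $K'$. The Mayer--Vietoris spectral sequence of this cover has
\[
E^1_{p,q}=\bigoplus_{\sigma\in K',\ \dim\sigma=p}\IH_q(\operatorname{st}\sigma).
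\]
If the interior of $\sigma$ lies in the regular stratum, then $\operatorname{st}\sigma$ is a contractible manifold, and contributes one copy of $\Q$ with $q=0$. If it lies in a stratum of codimension $c\ge2$, then $p\le k-c+m(c)$, and by (I1) it contributes only for $q\le c-2-m(c)$. Such terms have $p+q\le k-2$.

Thus the only terms of total degree at least $k-1$ are $E^1_{k,0}$ and $E^1_{k-1,0}$. They are the simplicial chain groups of $K'$, and the differential between them is the boundary map. It follows that $\dim\IH_k(U(K))\le\dim Z_k(K)$.
\end{proof}

\begin{cor}\label{cor:carrier}
If $K$ is as in Lemma~\ref{lem:carrier} and the image of $Z_k(K)$ in $\IH_k(X)$ is a Lagrangian $\Lambda$, then $\Fill(X)\le C|X|$.
\end{cor}

\begin{proof}
The image of $\IH_k(U(K))$ is $\Lambda$. The image of $\IH_k(V(K))$ lies in $\Lambda^\perp=\Lambda$, since cycles on the two sides can be made disjoint. Now apply Proposition~\ref{prop:split} and Lemma~\ref{lem:collar}.
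\end{proof}

In dimension two, a splitting is supplied by the classical pants decomposition associated with a Morse function (compare \cite[Section~2.1]{CT}).

\begin{lem}\label{lem:surface}
If $\dim X=2$, then $\Fill(X)\le C|X|^2$.
\end{lem}

\begin{proof}
Let $e_1,\dots,e_r$ be the edges of $X$, so that $r=3|X|/2$. Let $g$ be linear on the simplices of $X'$, with value $0$ at the barycenters of triangles, $i$ at the barycenter of $e_i$, and $r+1$ at the vertices of $X$. Set $X(i)=g^{-1}([i-1/2,i+1/2])$.

Then $X(0)$ is a union of disks, and $X(r+1)$ is a union of cones on closed $1$--manifolds. For $1\le i\le r$, the piece $X(i)$ contains a single critical point, which is a simple saddle. It is therefore a union of annuli and one pair of pants. The intersection form vanishes on each $X(i)$.

Let $U$ and $V$ be the unions of the $X(i)$ with $i$ even and odd, respectively. The level curves cut $X'$ into at most $C|X|^2$ convex polygons with at most five sides, which we triangulate. The result follows from Proposition~\ref{prop:split} and Lemma~\ref{lem:collar}.
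\end{proof}

\section{Realization of linear systems by subcomplexes}\label{section5}

From now on $k\ge2$. The idea of encoding a sparse matrix in the boundary map of a complex or manifold appears, for other purposes, in work of Edelsbrunner--Parsa \cite{EP}, Freedman--Hastings \cite{FH} and Ding--Kyng--Probst Gutenberg--Zhang \cite{DKPZ}. Here we have to attach the encoding to a given Witt space without changing its bordism class or its form.

\begin{prop}\label{prop:realize}
Let $X$ be a triangulated closed Witt space of dimension $2k$, and let $A\subset Z(X)$ be a subspace with $s(A)=s$. Then there are a triangulated closed Witt space $X^+$ with $|X^+|\le Cs$ and a $k$--allowable subcomplex $K\subset X^+$ with the following properties.
\begin{enumerate}
\item There is a Witt bordism from $X$ to $X^+$ with at most $Cs$ facets. If $X$ is a PL manifold, then so are $X^+$ and the bordism.
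\item There is a surjection $\pi\colon Z_k(K)\to A$ whose coordinates are the coefficients of certain $k$--simplices of $K$.
\item There is an isometry $\IH_k(X^+)\cong\IH_k(X)$ which takes $[z]$ to $[\pi(z)]$ for all $z\in Z_k(K)$.
\end{enumerate}
\end{prop}

\begin{proof}
Note that $s\ge|E|\ge|X|$. We first normalize the system. Write each term with coefficient $j$ as $|j|$ terms with coefficients $\pm1$, and break up long equations by introducing partial sums. Then replace the occurrences of each variable $y$ by separate new variables $y_1,y_2,\dots$, tied together by $y=y_1$, $y_1=y_2$, and so on. We introduce $y_1$ even if $y$ did not occur. The new system defines $A$ and has size $O(s)$. Each equation has one, two or three terms, with coefficients $\pm1$. Each auxiliary variable occurs at most three times, and each $x_e$ occurs exactly once.

By a \emph{hole} we mean the result of removing the interior of a standard ball pair $(D^{2k},D^k)$. Its boundary is the standard pair $(S^{2k-1},S^{k-1})$. We use three kinds of oriented pieces.
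\begin{itemize}
\item[(a)] In $(X,Q)$, make one hole around an interior point of each $e\in E$. These holes lie in open facets of $X$. Call the result $(X^\circ,Q^\circ)$.
\item[(b)] For each auxiliary variable, take $(S^{2k},S^k)$ with one hole for each occurrence of the variable.
\item[(c)] For each equation with $j$ terms, take $S^{2k}$ minus $j$ open balls, together with the subcomplex $S^{k-1}\times T$. Here $T$ is the cone on $j$ points, and the $j$ end spheres lie in the standard way in the $j$ boundary spheres.
\end{itemize}
To construct (c), embed $T$ in $\R^k$ and choose disjoint $k$--balls $D_i$, each meeting $T$ only in one end point, which lies on $\partial D_i$. Then take $\partial[-1,1]^k\times T$ in the one-point compactification of $\R^k\times\R^k$, and remove the interiors of the balls $[-2,2]^k\times D_i$.

For each occurrence of a variable in an equation, glue the corresponding boundary pairs, reversing the orientation of $S^{2k-1}$. The degree of the gluing map on $S^{k-1}$ can still be chosen freely, and we choose it according to the sign of the term. Let $(X^+,K)$ be the result. We stratify $X^+$ by the skeleta of $X$ of codimension at least two, which lie in $X^\circ$. Then $K$ is $k$--allowable, because $Q$ is.

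(1) The space $X^+$ is obtained from $X$ and a collection of spheres by connected sums. The bordism is obtained from $X\times[0,1]$ and a collection of balls by attaching one $1$--handle for each occurrence. For the triangulations, fix a triangulation of $(S^{2k-1},S^{k-1})$ by boundaries of cross-polytopes, so that all gluing maps can be taken simplicial. There are only finitely many types of pieces (b) and (c), and one type of facet of $X$ with its holes. Triangulate each type once and for all, using the fixed triangulation on the boundaries of the holes and the barycentric subdivision on the boundary of the facet. With Lemma~\ref{lem:collar}, this gives the bounds on the numbers of facets.

(2) To each variable there corresponds a connected oriented $k$--manifold in $K$, namely its punctured simplex or punctured sphere, together with the adjacent cylinders from the pieces (c). A $k$--cycle of $K$ has a constant coefficient on each of these manifolds, so it assigns a number to each variable. Conversely, such an assignment is a cycle if and only if its boundary vanishes on the $(k-1)$--skeleton of $Q$ and on the central sphere of each piece (c). The first condition says that $x\in Z(X)$, and the second is the system. Since $A\subset Z(X)$, the space $Z_k(K)$ is the solution space of the system. Let $\pi$ be the projection to the variables $x_e$.

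(3) Let $P$ be the union of the pieces (b) and (c), so that $X^+=X^\circ\cup P$. Since $k\ge2$, the sphere $S^{2k-1}$ has no homology in degrees $k-1$ and $k$, and a punctured $S^{2k}$ has none in degree $k$. The Mayer--Vietoris sequence shows that $H_k(P)=0$, and that both maps
\[
\IH_k(X)\longleftarrow\IH_k(X^\circ)\longrightarrow\IH_k(X^+)
\]
are isomorphisms. They preserve intersection numbers. Choose a $k$--disk spanning $S^{k-1}$ in each boundary sphere of $X^\circ$. Using these disks, write $z\in Z_k(K)$ as the sum of an allowable cycle in $X^\circ$ and a cycle in $P$. The latter is null-homologous. The former differs from $\pi(z)$ by cycles in the removed balls, so it represents $[\pi(z)]$ in $X$.
\end{proof}

In the other direction, every null-bordism yields a system.

\begin{lem}\label{lem:converse}
Let $X=\partial W$, where $W$ is a triangulated Witt space of dimension $2k+1$. Let $K$ be a subcomplex of $X'$ which is $k$--allowable for some stratification of $X$. Then the kernel of $Z_k(K)\to\IH_k(W)$ is defined by a system of size at most $C|W|$.
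\end{lem}

\begin{proof}
Give $W$ its intrinsic stratification (see \cite[Section~2.10]{Fr}). Its skeleta are subcomplexes of $W$, and hence full subcomplexes of $W'$. On a collar of $X$ it is a product, and it is coarser than the product stratification obtained from any stratification of $X$. Therefore $K$ is $k$--allowable in $W$.

By (I4), a $k$--chain $x$ of $K$ is a cycle in the kernel if and only if $x=\partial y$ for a chain $y$ supported on the $(k+1)$--allowable $(k+1)$--simplices of $W'$. This is a system of size at most $C|W|$, with the coefficients of $y$ as auxiliary variables.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $A$ be a Lagrangian of $Z(X)$, and apply Proposition~\ref{prop:realize}. The image of $Z_k(K)$ is a Lagrangian of $\IH_k(X^+)$, so $\Fill(X^+)\le Cs(A)$ by Corollary~\ref{cor:carrier}. Adding the bordism from $X$ to $X^+$, we get $\Fill(X)\le Cs(A)$.

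Conversely, let $X=\partial W$. By (I3), the kernel of $Z(X)\to\IH_k(W)$ is a Lagrangian of $Z(X)$. Lemma~\ref{lem:converse} with $K=Q$ gives $\lambda(X)\le C|W|$.
\end{proof}

\section{Lagrangians of small height}\label{section6}

It remains to bound $\lambda(X)$. We first treat forms given by a single matrix.

\begin{dfn}
The \emph{size} of a square integer matrix is the number of its rows plus the sum of the absolute values of its entries. For $\varepsilon=\pm1$, let $\Phi_\varepsilon(N)$ be the least integer such that every metabolic $\varepsilon$--symmetric integer matrix of size at most $N$ has a Lagrangian $A$ with $s(A)\le\Phi_\varepsilon(N)$.
\end{dfn}

The zero matrix shows that $\Phi_\varepsilon(N)\ge N$.

For a subspace $A\subset\Q^r$, its \emph{height} $H(A)$ is the Euclidean covolume of the lattice $A\cap\Z^r$. The number $H(A)^2$ is a positive integer. We use the following facts from the geometry of numbers \cite{Ca2}. The Euclidean orthogonal complement of $A$ has height $H(A)$, and the orthogonal projection of $\Z^r$ to it has covolume $H(A)^{-1}$. Moreover, if $\mu\ne0$ is a linear functional on a subspace $P$ which is integral on $P\cap\Z^r$, then
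\begin{equation}\label{eq:kernel}
H(\ker\mu)\le\|\mu\|\,H(P).
\end{equation}

For symmetric forms, the next lemma is essentially due to Schlickewei \cite{Sch} and Vaaler \cite{Va}, and extends a theorem of Cassels \cite{Ca1}. We give the argument so as to cover both signs.

\begin{lem}\label{lem:height}
Let $B$ be a metabolic $\varepsilon$--symmetric integer $r\times r$ matrix with operator norm $\beta$. Let $A$ be a Lagrangian of least height, and suppose that $d=r-\dim A$ is positive. Then $H(A)\le(2\beta d)^{d/2}$.
\end{lem}

\begin{proof}
Let $y'$ be a shortest nonzero vector in the projection of $\Z^r$ to the Euclidean complement of $A$. By Minkowski's first theorem,
\begin{equation}\label{eq:minkowski}
|y'|^2\le d\,H(A)^{-2/d}.
\end{equation}
Lift $y'$ to $y\in\Z^r$ and set $P=A+\Q y$. Then $P\cap\Z^r=(A\cap\Z^r)\oplus\Z y$, and $H(P)=|y'|H(A)$. Since $y\notin A=A^\perp$, the functional $B(\cdot,y)$ does not vanish on $A$. We claim that $2\beta|y'|^2\ge1$.

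Suppose first that $B$ is symmetric. For $v=a+ty$ with $a\in A$, set
\[
\ell(v)=t,\qquad\mu(v)=2B(a,y)+tB(y,y).
\]
Then $B(v,v)=\ell(v)\mu(v)$. Hence $\ker\mu$ is isotropic of the same dimension as $A$, and is a Lagrangian. The maximum of $|\ell\mu|$ on the unit sphere is at least $\|\ell\|\|\mu\|/2$, and $\|\ell\|=1/|y'|$. So $\|\mu\|\le2\beta|y'|$. By \eqref{eq:kernel} and the minimality of $H(A)$,
\[
H(A)\le H(\ker\mu)\le2\beta|y'|^2H(A).
\]

Suppose next that $B$ is skew-symmetric. Set $\mu(a+ty)=B(a,y)+jt$, where the integer $j$ is chosen so that $|\mu(y')|\le1/2$. The kernel of $\mu$ is spanned by $A\cap y^\perp$ and one more vector of $P$, so it is again a Lagrangian. On $A$ we have $\mu(a)=B(a,y')$, because $y-y'\in A$. Therefore
\[
\|\mu\|^2\le\beta^2|y'|^2+\frac1{4|y'|^2}.
\]
By \eqref{eq:kernel} and minimality, $1\le\beta^2|y'|^4+1/4$.

The claim holds in both cases, and together with \eqref{eq:minkowski} it gives the lemma.
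\end{proof}

\begin{prop}\label{prop:quadratic}
We have $\Phi_\varepsilon(N)=O(N^2)$.
\end{prop}

\begin{proof}
Let $B$ be metabolic of size at most $N$, where $N\ge2$. In the notation of Lemma~\ref{lem:height} we have $r,d,\beta\le N$, and we may assume $d>0$. By Minkowski's second theorem, the Euclidean complement of $A$ is spanned by integer vectors $a_1,\dots,a_d$ with
\[
\prod_i|a_i|\le d^{d/2}H(A).
\]
Thus $A$ is cut out by the equations $a_i\cdot x=0$. Put $J_i=\lfloor\log_2|a_i|\rfloor$. By Lemma~\ref{lem:height},
\[
\sum_i(J_i+1)=O(N\log N).
\]
Write $a_i=\sum_{j=0}^{J_i}2^j(u_{ij}-v_{ij})$, where the vectors $u_{ij}$ and $v_{ij}$ have entries in $\{0,1\}$.

We save a logarithm by a device of Lupanov \cite{Lu}. Divide the coordinates of $x$ into $O(N/\log N)$ blocks of length at most $\log_2N$. For each nonempty subset of each block, introduce a variable equal to the sum of the coordinates in that subset. Each such variable is obtained from a previous one by adding one coordinate, so these equations have total size $O(N^2)$. Now each of $u_{ij}\cdot x$ and $v_{ij}\cdot x$ is a sum of $O(N/\log N)$ of the new variables. Add the equations
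\[
h_{i,J_i+1}=0,\qquad h_{ij}=2h_{i,j+1}+u_{ij}\cdot x-v_{ij}\cdot x\quad(0\le j\le J_i),\qquad h_{i0}=0 .
\]
They say that $a_i\cdot x=0$, and their total size is $O(N\log N)\cdot O(N/\log N)=O(N^2)$.
\end{proof}

We pass from a Witt space to a single matrix by means of Lagrange multipliers.

\begin{lem}\label{lem:multiplier}
Let $X$ be a triangulated closed Witt space of dimension $2k\ge4$ whose form is metabolic, and let $\varepsilon=(-1)^k$. Then $\lambda(X)\le C\,\Phi_\varepsilon(C|X|)$.
\end{lem}

\begin{proof}
Let $\partial\colon\Q^E\to\Q^D$ be the boundary matrix of $Q$, where $D$ is the set of its $(k-1)$--simplices. Let $F$ be as in Lemma~\ref{lem:matrix}. The matrix
\[
B=\begin{pmatrix}F+\varepsilon F^{\mathsf T}&\partial^{\mathsf T}\\ \varepsilon\partial&0\end{pmatrix}
\]
is $\varepsilon$--symmetric and has size at most $C|X|$. The subspace $I=0\oplus\Q^D$ is isotropic, and $I^\perp=Z(X)\oplus\Q^D$. The form induced on $I^\perp/I=Z(X)$ is twice the intersection form. So the Lagrangians of $B$ containing $I$ correspond to those of $Z(X)$. In particular, $B$ is metabolic.

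Let $L$ be a Lagrangian of $B$ with $s(L)\le\Phi_\varepsilon(C|X|)$. Since $L$ contains the radical of $B$, we have $(L\cap I^\perp)^\perp=L+I$. Hence
\[
\bigl((L\cap I^\perp)+I\bigr)^\perp=(L+I)\cap I^\perp=(L\cap I^\perp)+I .
\]
The corresponding Lagrangian of $Z(X)$ is
\[
A=\{x:\partial x=0\text{ and }(x,u)\in L\text{ for some }u\},
\]
and $s(A)\le s(L)+C|X|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $n=0$, join points of opposite signs by edges. If $n$ is odd, then the cone on $X$, with a collar attached, is a Witt space, because its apex has even codimension. The case $n=2$ is Lemma~\ref{lem:surface}.

Let $n=2k\ge4$. Since $X$ bounds, its form is metabolic by (I3). By Theorem~\ref{thm:exact}, Lemma~\ref{lem:multiplier} and Proposition~\ref{prop:quadratic},
\[
\Fill(X)\le C\lambda(X)\le C\,\Phi_{(-1)^k}(C|X|)\le C|X|^2 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:manifold}]
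Skew-symmetric forms over $\Q$ are metabolic, and so are symmetric unimodular integral forms of signature zero \cite{MH}. Hence the above proof applies to $M$. The collars and the bordism of Proposition~\ref{prop:realize} are PL manifolds in this case. The only singularities are the apex of the cone if the dimension is odd, and the edge $ab$ of Proposition~\ref{prop:split} if it is even.
\end{proof}

\begin{rem}
Applying Theorem~\ref{thm:main} to $X_0\sqcup(-X_1)$, we see that any two bordant Witt spaces are joined by a Witt bordism with at most $C(|X_0|+|X_1|)^2$ facets.
\end{rem}

\begin{rem}
Every PL manifold is a Witt space. So Theorem~\ref{thm:exact} shows that $C^{-1}\lambda(M)$ is a lower bound for the number of facets of any oriented PL manifold whose boundary is a given triangulated manifold $M$ of even dimension at least four. We do not know whether $\lambda(M)/|M|$ can be unbounded.
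\end{rem}

\section{Filling functions and sparse matrices}\label{section7}

Let $G_n(N)$ be the maximum of $\Fill(X)$ over all null-bordant triangulated Witt spaces $X$ of dimension $n$ with $|X|\le N$. We have seen that $G_n$ grows linearly for odd $n$, and at most quadratically for even $n$. In this last section we show that no information was lost in passing from spaces to matrices.

\begin{thm}\label{thm:function}
Let $n=2k\ge4$ and $\varepsilon=(-1)^k$. Then we have
\[
G_n(N)\le C\,\Phi_\varepsilon(CN)\qquad\text{and}\qquad\Phi_\varepsilon(N)\le C\,G_n(CN).
\]
\end{thm}

\begin{proof}
The first inequality follows from Theorem~\ref{thm:exact} and Lemma~\ref{lem:multiplier}. For the second, let $B$ be a metabolic $\varepsilon$--symmetric integer $r\times r$ matrix of size at most $N$.

Fix a triangulation of $S^k\times S^k$. Choose integral cycles $\alpha,\alpha'\in Z(S^k\times S^k)$ representing nonzero multiples of the two factors, and put $c=[\alpha]\cdot[\alpha']\ne0$. Let $X$ be the disjoint union of $r$ copies of this manifold, with cycles $\alpha_i,\alpha_i'$. For $u\in\Q^r$ set
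\[
x(u)=\sum_i\bigl(u_i\alpha_i+(Bu)_i\alpha_i'\bigr).
\]
The map $u\mapsto x(u)$ is injective, and $[x(u)]\cdot[x(u')]=2c\,B(u,u')$. The equations $x=x(u)$ form a system of size at most $CN$ defining its image $A$.

Apply Proposition~\ref{prop:realize} to $A$, and let $X_B=\widehat{U(K)}$. Then $|X_B|\le CN$. The complex $K$ lies in the manifold part of $X_B$, so it is $k$--allowable there. Each $z\in Z_k(K)$ determines a vector $u(z)$ by $\pi(z)=x(u(z))$, and every vector occurs. By Lemmas~\ref{lem:cap} and~\ref{lem:carrier}, the map $Z_k(K)\to\IH_k(X_B)$ is surjective, and the form pulls back to $2c\,B(u(z),u(z'))$. Hence $\IH_k(X_B)$ is the nondegenerate quotient of $(\Q^r,2cB)$. It is metabolic, so $X_B$ bounds by Theorem~\ref{thm:exact}.

Take $W$ with $\partial W=X_B$ and $|W|\le G_n(CN)$. By (I3), the vectors $u(z)$ for which $z$ vanishes in $\IH_k(W)$ form a Lagrangian of $B$. It is defined by the system of Lemma~\ref{lem:converse} for the subdivided complex $K$, together with the equations $\pi(z)=x(u)$. The total size is at most $C(|W|+N)$. Finally, disjoint unions of spheres show that $G_n(CN)\ge N$ for a suitable $C$.
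\end{proof}

\begin{cor}
Let $n\ge4$ be even. Gromov's linear bound $G_n(N)=O(N)$ holds for Witt spaces of dimension $n$ if and only if every metabolic $(-1)^{n/2}$--symmetric integer matrix of size $N$ has a Lagrangian defined by a system of size $O(N)$. In particular, it holds in dimension $n$ if and only if it holds in dimension $n+4$.
\end{cor}

\end{document}
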